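\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\renewcommand{\H}{\mathbb H}
\newcommand{\OO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calM}{\mathcal M}
\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\norm}{\operatorname{N}}
\newcommand{\Nrd}{\operatorname{Nrd}}
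\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\title[Factorization of CM values]{Factorization of CM values of Borcherds products over totally real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G15, 11G18, 11F55}

\begin{abstract}
Bruinier and Yang computed, up to an unknown constant, the norm of the value of a Borcherds product over a totally real field $F$ at a CM cycle. For $F\neq\Q$ we find the prime ideal factorization of the value at each individual CM point, for all lattices, levels and primes, and for CM fields of any degree. In even dimension we show that the regularized theta lifts at the real places of $F$ come from a single function defined over $F$, and we determine the constant. This answers a question of Bruinier and Yang. For Shimura curves the answer is negative: the constants at two real places can have a transcendental ratio.
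\end{abstract}

\maketitle

\section{Introduction}

Gross and Zagier \cite{GZ} factored the norm of a difference of two singular moduli. Their algebraic proof also gives the valuation of the difference at each prime of the class field. For Borcherds products over $\Q$, norms of CM values were computed by Schofer \cite{Scho} and by Bruinier, Kudla and Yang \cite{BKY}. Individual values were factored by Ehlen \cite{Eh} for imaginary quadratic fields of odd discriminant; see also \cite{DL}, \cite{Vi}.

Over a totally real field $F\neq\Q$, Bruinier \cite{Br} constructed one regularized theta lift for each real place. The Shimura varieties are compact, so there is no Fourier expansion from which to read off a field of definition. Bruinier and Yang \cite{BY} found a finite formula for the sum of these lifts over all real places and all points of a CM cycle. It gives the norm to $\Q$ of a product of CM values, up to a normalizing constant. They did not evaluate the contribution of a single place. They asked whether the normalizing constants can be given modulus $1$, that is, whether the lifts at the various places come from one function over $F$ \cite[Section 7.3]{BY}. Li \cite{Li} later avoided the constants by taking differences of CM values. The height formulas of \cite{Qi} and \cite{Gu} for unitary groups again concern sums over all places.

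Here we remove the norm, the product over the cycle, and the unknown constant. Let $F\subset\R$ have degree $d>1$, different $\partial$, and real embeddings $\sigma_1=\mathrm{id},\dots,\sigma_d$. Let $(V,Q)$ be a quadratic space over $F$ of signature
\begin{equation}\label{eq:sig}
((n,2),(n+2,0),\dots,(n+2,0)).
\end{equation}
Let $L\subset V$ be any even lattice and $S_L$ the space of functions on $L'/L$. Let $X_K$ be the Shimura variety over $F$ of a level $K$ acting trivially on $S_L$. We fix a weakly holomorphic principal part
\[
\calP=\varphi_0+\sum_{m\gg0}\varphi_mq^{-m}
\]
with rational valued $\varphi_m\in S_L$, whose divisor $Z(\calP)=\sum_{m\gg0} Z(m,\varphi_m)$ has degree $0$. The constant term is supplied by Lemma \ref{lem:const}; it is zero if $L$ is unimodular. If $f=\sum f_mq^m$ is a series of linear forms, we put $\{\calP,f\}=\sum f_m(\varphi_m)$. Functions and their values are taken in multiplicative groups tensored with $\Q$.

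A CM point $z$ determines a splitting $V=W\oplus N$, where $W$ is totally positive definite with theta series $\theta_W$, and $N$ is a line over a CM field $k$. Suppose first that $[k:F]=2$, as in \cite{BY}. Let $w$ be a place of $\bar\Q$ above a prime $\fp$ of $F$, and let $\ord_w$ extend $\ord_\fp$. If $\fp$ is not split in $k$, let $N^{(\fp)}$ be the totally positive definite plane with the same discriminant as $N$ that differs from $N$ exactly at $\sigma_1$ and $\fp$. For a Schwartz function $\varphi=\varphi_\fp\otimes\varphi^\fp$ on $\hat N=N\otimes\hat F$ we put
\begin{equation}\label{eq:G}
\calG_{N,w}(\varphi)=
\begin{cases}
\displaystyle\sum_{y\in N^{(\fp)}}\varphi^\fp(\iota_wy)\,\nu(Q(y),\varphi_\fp)\,q^{Q(y)},&\text{$\fp$ non-split,}\\[3ex]
\displaystyle\varphi^\fp(0)\int_{\fn_w}\varphi_\fp(y)\,d^\times y,&\text{$\fp$ split.}
\end{cases}
\end{equation}
Here $\nu$ is the elementary sum \eqref{eq:nu}, and $d^\times y$ gives the units volume $1$. The $k$-linear isometry $\iota_w$ away from $\fp$ and the isotropic line $\fn_w\subset N_\fp$ describe the reduction of $z$ at $w$ (Section \ref{sect:unif}). They do not depend on $L$, $K$ or $\calP$. If $[k:F]>2$, we form \eqref{eq:G} over the maximal totally real subfield $F'$ of $k$, replace $q^t$ by $q^{\tr_{F'/F}t}$, and divide by the ramification index of $F'/F$ at $w$.

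\begin{theorem}\label{thm:A}
Let $n\geq1$. There is a $\Psi\in F(X_K)^\times\otimes\Q$ with divisor $Z(\calP)$ such that
\[
\ord_w\Psi(z,h)=\{h\calP,\theta_W\otimes\calG_{N,w}\}
\]
for every finite place $w$ and every CM point $(z,h)$ through which no term of $Z(\calP)$ passes.
\end{theorem}

The right hand side is a finite sum. There is no condition on $\fp$, on the ramification of $k$, or on the conductor of the point.

We next compare $\Psi$ with the regularized theta lift $\tilde\Phi^{(j)}$ of $\calP$ at $\sigma_j$, normalized as in \cite[Section 7.2]{BY} to have mean zero. For even $n$, let $\beta_\fp$ be the $\fp$-part of the derivative of the Eisenstein series of weight $1+n/2$, see \eqref{eq:beta}. If $L$ is unimodular, its $m$-th coefficient is
\[
\frac{2^{d-1}}{L(-n/2,\chi_V)}\sum_{\mathfrak a\mathfrak b=m\partial}\chi_V(\mathfrak b)\norm(\mathfrak b)^{n/2}\ord_\fp(\mathfrak b/\mathfrak a).
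\]

\begin{theorem}\label{thm:B}
Let $n\geq2$ be even. There is a unique $R\in F(X_K)^\times\otimes\Q$ such that
\[
\tilde\Phi^{(j)}=-\log|\sigma_jR|^2\qquad\text{for $j=1,\dots,d$,}
\]
and such that for all $w$ and $(z,h)$ as in Theorem \ref{thm:A},
\[
\ord_wR(z,h)=\{h\calP,\theta_W\otimes\calG_{N,w}\}+\{\calP,\beta_\fp\}.
\]
\end{theorem}

So the contribution of each real place to the CM value in \cite{BY} is $-2\log|\sigma_j\rho|$, for one $\rho\in F^\times\otimes\Q$ with explicit factorization. We also obtain the following answer to the question above.

\begin{corollary}\label{cor:B}
Let $n$ be even. After $\calP$ is replaced by a multiple, the Borcherds products $\Psi^{(j)}$ of \cite[Section 7.3]{BY} are the conjugates of one rational function over $F$, up to locally constant factors of modulus $1$.
\end{corollary}

The parity condition cannot be dropped.

\begin{theorem}\label{thm:C}
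On the Shimura curve of the triangle group $G_{2,3,7}$ there is a $\calP$ with the following property. Let $R$ be a function over $F$ with divisor $Z(\calP)$, and write $|\sigma_jR|=C_j\exp(-\tilde\Phi^{(j)}/2)$. Then $C_i/C_j$ is transcendental for $i\neq j$.
\end{theorem}

For odd $n\geq3$ we do not decide the question. Also, Theorem \ref{thm:A} determines a CM value only up to a unit. Theorem \ref{thm:B} fixes this unit through its absolute values, but we have no closed formula for it.

The proofs use the embedding trick of Borcherds \cite{Bo}, in the dual form found in \cite{YZZ1}. As in \cite{Li}, differences of theta series cancel the constants. This reduces Theorem~\ref{thm:A} to a Shimura curve that is split at $\fp$, with Schwartz functions that are degenerate at $\fp$. There we follow Yuan, Zhang and Zhang \cite[Chapter 8]{YZZ2} and obtain the local height up to a theta series. The main point is that this theta series is equivariant for the Weil representation at $\fp$, so that $\calP$ annihilates it. We deduce this from the product formula. For Theorem~\ref{thm:B} we use that in even dimension the forms $Q$ and $aQ$ have the same Shimura variety and the same Eisenstein series.

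Section \ref{sect:2} contains the embedding trick, and Section \ref{sect:3} the archimedean computations. Section \ref{sect:4} treats Shimura curves. The three theorems are proved in Sections \ref{sect:5}, \ref{sect:6} and \ref{sect:7}.

\section{Shimura varieties and principal parts}\label{sect:2}

\subsection{Special divisors}

Let $V$ have signature \eqref{eq:sig} with $n\geq0$. It is anisotropic. Put $\kappa=1+n/2$ and $H=\SO(V)$, and let $\D$ be the space of oriented negative planes at $\sigma_1$. We write $X_V$ for the tower of projective varieties over $F$ with complex points $H(F)\backslash\D\times H(\hat F)/K$. All our statements pull back to the spin similitude group used in \cite{BY}. The letter $P$ always denotes a totally positive definite space. The base change $X_{V,j}$ of $X_V$ along $\sigma_j$ is the Shimura variety of the neighboring space that is indefinite at $\sigma_j$. This is compatible with Hecke operators, special divisors and the maps $X_V\to X_{V\oplus P}$ \cite[Section 7]{BY}.

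For $\varphi$ in the Schwartz space $S(\hat V)$ put $(h\varphi)(y)=\varphi(h^{-1}y)$. The divisor $Z(m,\varphi)$ is defined over $F$. On $\D\times\{h\}$ it equals $\sum_{Q(y)=m}(h\varphi)(y)\,\D_y$, where $\D_y=\{z;\;z\perp y\}$.

By a \emph{function} we mean an element of $\varinjlim F(X_K)^\times\otimes\C$. We extend $\dv$, $\ord_w$ and $\log|\cdot|$ linearly. Let $n\geq1$ and let $C\subset\Spin(\hat V)$ be a compact subgroup. By strong approximation it preserves each connected component. So a principal divisor of $C$-average zero belongs to exactly one function whose multiplicative average over $C$ is $1$. We call this function \emph{$C$-balanced}. If the divisor also has average zero under a group $C'$ commuting with $C$, the function is $C'$-balanced as well. Indeed, its $C'$-average is locally constant and $C$-balanced.

\subsection{Series and principal parts}

Let $\tilde G$ be the metaplectic cover of $\SL_2(\hat F)$, and $\tilde K$ the inverse image of $\SL_2(\hat\OO_F)$. The group $\tilde G$ acts on $S(\hat V)$ by the Weil representation $\omega$ for the standard character $\psi$. It acts on the space $M_\kappa$ of holomorphic Hilbert modular forms of parallel weight $\kappa$ and all levels, and on the subspace $M_\kappa^0$ of cusp forms. The actions are normalized so that $\theta_P(\phi)=\sum_{u\in P}\phi(u)q^{Q(u)}$ is equivariant.

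Let $T$ be a finite set of primes. Subscripts and superscripts $T$ denote components at and away from $T$. Let $\tilde G_T$ be the inverse image of $\SL_2(\OO_T)\times\SL_2(\hat F^T)$. For $m\gg0$ put
\[
\Omega_m=\{y\in\hat V;\;Q(y_T)\in m+\partial_T^{-1},\ Q(y^T)=m\},\qquad
\Omega_0=\{y;\;Q(y_T)\in\partial_T^{-1},\ y^T=0\}.
\]
Let $S\subset S(\hat V)$ be stable under $\tilde G_T$. A \emph{$T$-series} on $S$ is a formal sum $f=f_0+\sum_{m\gg0}f_mq^m$ of linear forms such that $f_m(\varphi)$ depends only on $\varphi|_{\Omega_m}$. It is \emph{modular} if it is a $\tilde G_T$-equivariant map $S\to M_\kappa$.

A \emph{principal part} on $S$ is a finite sum $\calP=\varphi_0+\sum_{m\gg0}\varphi_mq^{-m}$ with $\varphi_m\in S$. Two principal parts are \emph{$T$-equivalent} if their coefficients agree on the sets $\Omega_m$. The $T$-series form the full dual of the space of equivalence classes. We call $\calP$ \emph{$T$-holomorphic} if it annihilates all modular $T$-series. For $S=S(\hat V)$ this property passes to subsets of $T$. If $W$ is a union of totally positive definite subspaces, we say that $\calP$ \emph{avoids} $W$ if $\varphi_{Q(u)}(u)=0$ for all $u\in W$. The hypothesis on $(z,h)$ in Theorem \ref{thm:A} means that $h\calP$ avoids $W$.

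We call $S$ \emph{standard} if $S=S_{L_T}\otimes S(\hat V^T)^{K'}$, where $L$ is an even lattice and $K'\subset H(\hat F^T)$ is a compact group supported at finitely many primes. Modular $T$-series on a standard space extend to $S(\hat V)$ by orthogonal projection at $T$ and averaging over $K'$. So $T$-holomorphy means the same on $S$ and on $S(\hat V)$.

We use four facts.
\begin{enumerate}
\item[(a)] A $T$-series annihilated by all $T$-holomorphic principal parts is modular. Indeed, it agrees with a modular series on any finite set of pairs $(m,\varphi)$, and the forms fixed by the stabilizer of $\varphi$ span a finite-dimensional space. The same duality holds for $\tilde K$-equivariant maps to $M_\kappa$ or $M_\kappa^0$.
\item[(b)] A modular $T$-series with $f_0=0$ is cuspidal, since $\SL_2(F)\cap\SL_2(\OO_T)$ is transitive on the cusps.
\item[(c)] An automorphism of $\C$, applied to values and to Fourier coefficients, twists the actions on $S(\hat V)$ and $M_\kappa$ by one automorphism of $\tilde G$ preserving $\tilde K$ and $\tilde G_T$ (\cite{Sh1}, \cite{McG}, \cite[Section 7]{Br}). So if $S$ is spanned by rational valued functions, the annihilators in (a) are spanned by rational principal parts.
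\item[(d)] Let $\mathcal L$ be the Hodge bundle. The series $-\varphi(0)[\mathcal L]+\sum[Z(m,\varphi)]q^m$ is a modular $\emptyset$-series with values in the Picard group \cite{YZZ1}. So $Z(\calP)$ is the divisor of a function if $\calP$ is $T$-holomorphic and avoids $0$.
\end{enumerate}

In \cite{BY}, a sum $\calP^+=\sum_{m\gg0}\varphi_mq^{-m}$ with $\varphi_m\in S_L$ is called weakly holomorphic if it annihilates all $\tilde K$-equivariant maps $S_L\to M^0_\kappa$.

\begin{lemma}\label{lem:const}
If $\calP^+$ is weakly holomorphic and rational, there is a rational $\varphi_0\in S_L$ such that $\calP=\varphi_0+\calP^+$ is $T$-holomorphic for every $T$. It avoids $0$ if and only if $Z(\calP)$ has degree $0$.
\end{lemma}

\begin{proof}
The modular $T$-series on $S(\hat V)$, for all $T$ together, form a vector space. If $f$ is one of them and $f_0$ vanishes on $S_L$, then $f_0$ vanishes on $S_{L_T}\otimes S(\hat V^T)$. Then $\{\calP^+,f\}=0$ by (b). Hence $\{\calP^+,f\}=-f_0(\varphi_0)$ for some $\varphi_0\in S_L$ and all $f$. Now use (c) and (d).
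\end{proof}

\subsection{The embedding trick}

For a principal part $\calQ$ on $S(\hat V\oplus\hat P)$, let $\langle\calQ,\theta_P\rangle$ be its contraction with $\theta_P$, so that $\{\langle\calQ,\theta_P\rangle,f\}=\{\calQ,f\otimes\theta_P\}$. If $\calQ$ avoids $P$, then $Z(\calQ)$ restricts to $Z(\langle\calQ,\theta_P\rangle)$ on $X_V$.

Let $S\subset S(\hat V)$ and $\Sigma\subset S(\hat P)$ be $\tilde G_T$-stable, with $\theta_P(\Sigma)\neq0$. Let $W\subset V$ be a finite union of totally positive definite subspaces $W_i$. We call a principal part on $S\otimes\Sigma$ \emph{admissible} if it is $T$-holomorphic and avoids $W+P$.

\begin{lemma}\label{lem:emb}
Assume that $S$ is generated under $\tilde G_T$ by functions vanishing on $W$. This holds if $S$ is standard.
\begin{enumerate}
\item[(i)] Let $f$ be a $T$-series on $S$ with $\{\calQ,f\otimes\theta_P\}=0$ for all admissible $\calQ$. Then $f$ is the sum of a modular $T$-series and a series $\varphi\mapsto\sum_{u\in W}c(u)\varphi(u)q^{Q(u)}$.
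\item[(ii)] Every $T$-holomorphic $\calP$ on $S$ avoiding $W$ is $T$-equivalent to $\langle\calQ,\theta_P\rangle$ for an admissible $\calQ$. If $S$, $\Sigma$ and $\calP$ are rational, $\calQ$ can be taken rational.
\end{enumerate}
\end{lemma}

\begin{proof}
For any prime $\fr$, the functions vanishing on $W_{i,\fr}$ and their Fourier transforms span $S(V_\fr)$. Using a different prime for each $i$ proves the claim about standard spaces.

(i) The annihilator of an intersection of two subspaces is the sum of their annihilators. So by (a) we have $f\otimes\theta_P=g+r$, where $g$ is modular and $r$ is a series of evaluations at points of $W+P$. For $\phi,\phi'\in\Sigma$ we get
\[
g(\varphi\otimes\phi)\,\theta_P(\phi')=g(\varphi\otimes\phi')\,\theta_P(\phi)
\]
if $\varphi$ vanishes on $W$. By equivariance this holds for all $\varphi\in S$. The common zero set of $\theta_P(\Sigma)$ in $\H^d$ is stable under a dense subgroup of $\SL_2(\R)^d$, so it is empty. By the Koecher principle, $f^0(\varphi)=g(\varphi\otimes\phi)/\theta_P(\phi)$ is an equivariant map $S\to M_\kappa$. The difference $f^1=f-f^0$ satisfies $f^1\otimes\theta_P=r$.

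It remains to show that $f^1_m(\varphi)=0$ if $\varphi$ vanishes at all $u\in W$ with $Q(u)=m$. Choose $\phi\in\Sigma$ and an exponent $m_0$ occurring in $\theta_P(\phi)$. Let $\mathfrak a$ be an integral ideal prime to $T$. Multiply $\varphi$ by the characteristic function of $\{Q\in m+\mathfrak a\hat\partial^{-1}\}$. This is a weighted average of unipotent translates, so it preserves $S$ and $f_m^1(\varphi)$. For small $\mathfrak a$, the only possible exponent in $m+\mathfrak a\partial^{-1}$ of trace at most $\tr(m+m_0)$ is $m$. Comparing coefficients of $q^{m+m_0}$ in $f^1(\varphi)\theta_P(\phi)=r(\varphi\otimes\phi)$ gives $f^1_m(\varphi)=0$.

(ii) By (i), every linear form vanishing on all $\langle\calQ,\theta_P\rangle$ vanishes on $\calP$. Rationality follows from (c).
\end{proof}

The lemma and its proof also hold when $V$ is a disjoint union of two spaces of the same dimension.

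\begin{remark}\label{rem:isolate}
For a compact group $C\subset\Spin(\hat P)$, let $\Sigma_C\subset S(\hat P)$ be the space of functions of $C$-average zero. Suppose that $P$ is a plane, and that $C$ is open in $\Spin(P_\fq)$ with $\fq\notin T$. Given $0\neq u\in P$, choose $c\in C$ with $cu\neq u$. Then $cu\in\hat P^T$ is not a rational vector. Let $\phi$ be the characteristic function of a small neighborhood of $u$ in $\hat P^T$. Then $\phi-c\phi$ equals $1$ at $u$. It vanishes at all other $u'\in P$ for which $u'_T$ and $\tr Q(u')$ lie in prescribed compact sets. So $\theta_P$ is non-zero on $\Sigma_C$, even if a non-zero component at $T$ is prescribed.
\end{remark}

\section{Eisenstein series and archimedean means}\label{sect:3}

In this section $n\geq0$ is even. Put $c_V=2$ if $n=0$ and $c_V=1$ otherwise. Let $\lambda(\varphi)(g)=\omega(g)\varphi(0)$, a section of the principal series $I=I(n/2,\chi_V)$. Let $E(\varphi)$ and $\calE_V(\varphi)$ be the value and the derivative at $s=n/2$ of its Eisenstein series of weight $\kappa$. The map $\calE_V$ is $\tilde K$-equivariant. By \cite[Section 4]{BY} we have
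\[
\calE_V=\calE_V^{(0)}+\calE_V^{(1)}+\dots+\calE_V^{(d)},
\]
where $\calE^{(0)}_V$ is holomorphic. For $j>0$ the coefficients of $\calE_V^{(j)}$ depend only on $v_j=\Im\tau_j$. They tend to $0$ as $v_j\to\infty$, apart from a multiple of $\varphi(0)\log v_j$. By the Siegel--Weil formula \cite[Sections 4.3, 4.4]{BY}, the mean of the Siegel theta function over $X_{V,j}$ is
\begin{equation}\label{eq:SW}
\frac{2}{c_V}\,v_j^2\frac{\partial}{\partial v_j}\calE_V^{(j)}(\varphi),
\end{equation}
where the derivative acts on the coefficients. For $n\geq2$ this is also the mean over each connected component. Indeed, the stabilizer of a non-zero vector has surjective spinor norm at all finite places, so the theta integral against a non-trivial character of the component group vanishes.

For a prime $\fp$ we put, using self-dual measures,
\begin{equation}\label{eq:alpha}
\alpha_\fp(m,\varphi,s)=L_\fp(\kappa+s,\chi_V)\int_{F_\fp}\max(1,|b|)^{-s}\int_{V_\fp}\varphi(y)\psi\big(b(Q(y)-m)\big)\,dy\,db.
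\end{equation}
We write $\alpha_\fp(m,\varphi)$ and $\alpha'_\fp(m,\varphi)$ for the value and the derivative at $s=0$.

\subsection{The case $n\geq2$}

Since $d>1$, the Eisenstein series of any section of $I$ is holomorphic in $\tau$, and its constant term is the value of the section at $1$. Put $E^+(\varphi)=E(\varphi)-\varphi(0)$. For $m\gg0$ we have
\[
E_m(\varphi)=c_0\norm(m)^{n/2}\prod_\fp\alpha_\fp(m,\varphi_\fp)
\]
with a constant $c_0\neq0$. Omitting the factors at $T$ defines $E_m^T(\varphi^T)$. This is a non-zero invariant measure on the quadric $Q=m$ in $\hat V^T$.

Define a $\{\fp\}$-series $\beta_\fp$, without constant term, by replacing the factor $\alpha_\fp$ in $E_m$ by
\[
\frac{\alpha_\fp'(m,\varphi_\fp)}{\log\norm\fp}+\frac12\ord_\fp(m\partial)\,\alpha_\fp(m,\varphi_\fp).
\]
The formulas of \cite[Sections 4.5, 4.6]{BY} show that $\beta_\fp$ is rational on rational functions, and that for some constant $c_1$,
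\begin{equation}\label{eq:beta}
\calE_V^{(0)}=c_1E^++\sum_\fp\beta_\fp\log\norm\fp.
\end{equation}
Note that $\{\calP,E^+\}=0$ if $\calP$ is $T$-holomorphic and avoids $0$.

\subsection{The case $n=0$}

Let $V=N$ be a plane with CM field $k$, and let $\fp$ be non-split. Give $\partial_\fp^{-1}$ volume $1$ in $F_\fp$. Normalize the Haar measure on $N_\fp$ so that its image under $Q$ is the restriction of this measure to $Q(N_\fp)$. For $t\in Q(N^{(\fp)}_\fp)$ put
\begin{equation}\label{eq:nu}
\nu(t,\varphi)=\sum_{r\geq0}\norm\fp^{\,r}\int_{Q(y)\in t+\fp^r\partial^{-1}}\varphi(y)\,dy.
\end{equation}
The sum is finite unless $t=0$ and $\varphi(0)\neq0$. In both cases of \eqref{eq:G}, the constant term is thus defined when $\varphi_\fp(0)=0$. We extend it by letting it vanish on the characteristic function of one even lattice in $N_\fp$. Then \eqref{eq:G} is a $\{\fp\}$-series. The extension does not affect pairings with principal parts avoiding $W$.

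\begin{lemma}\label{lem:nu}
\begin{enumerate}
\item[(i)] The function $\nu(Q(y),\varphi)-\frac12\varphi(0)\ord_\fp Q(y)$ extends to a locally constant function on $N^{(\fp)}_\fp$. If $\varphi(0)=0$, its value at $0$ is $\nu(0,\varphi)$.
\item[(ii)] Let $\calG_{N,\fp}$ be the series \eqref{eq:G} for any $k$-linear isometry $\iota$. Let $\varphi$ be factorizable, with $\varphi_\fr(0)=0$ at two inert primes. Then
\[
\calE_N^{(0)}(\varphi)=-2\sum_{\fp\text{ non-split}}\log\norm\fp\cdot\av_h\calG_{N,\fp}(h\varphi),
\]
where $\av_h$ is the mean over $\SO(N)(F)\backslash\SO(\hat N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is clear if $\varphi(0)=0$. So let $\varphi$ be the characteristic function of $\{Q\in\partial^{-1}\}$, and let $t\in\partial^{-1}$. The $r$-th term of \eqref{eq:nu} is then the density of $Q(N_\fp)$ in $t+\fp^r\partial^{-1}$. If $k/F$ has conductor $\fp^f\neq1$ at $\fp$, it equals $1/2$ for $r<\ord_\fp(t\partial)+f$, and $0$ afterwards. If $\fp$ is inert, two consecutive terms with $r\leq\ord_\fp(t\partial)$ add up to $1$, the later terms vanish, and the parity of $\ord_\fp t$ is fixed.

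(ii) The constant term of the Eisenstein series has a double zero at $s=0$. So does its $t$-th coefficient for $t\gg0$, unless $t$ is represented by one of the spaces $N^{(\fp)}$. In that case $\fp$ is unique. Choose $\varphi'\in S(N^{(\fp)}_\fp)$ equal to $1$ where $Q=t$. Differentiate \eqref{eq:alpha} and insert $\log\max(1,|b|)=\log\norm\fp\sum_{r\geq0}1_{|b|>\norm\fp^r}$. Since $Q(y)-t$ is bounded away from $0$, integration over $b$ gives
\[
\alpha'_\fp(t,\varphi_\fp)=\log\norm\fp\cdot\nu(t,\varphi_\fp)\,\alpha_\fp(t,\varphi').
\]
The two local planes have opposite Weil indices. Finally, the coherent Eisenstein series of $\varphi'\otimes\varphi^\fp$ is twice the mean of its theta series.
\end{proof}

\subsection{Means of balanced functions}

Suppose that $\kappa'=\frac12\dim(V\oplus P)>2$. Let $d\gamma_m$ be the probability measure on $\R_{>0}^d$ proportional to $e^{-4\pi\tr(mv)}\norm(v)^{\kappa'-2}dv$. Holomorphic projection sends a rapidly decreasing form $\sum a_m(v)q^m$ of weight $\kappa'$ to the cusp form $\sum_{m\gg0}q^m\int a_m\,d\gamma_m$. It commutes with $\tilde G$. The next result is a variant of the formulas of \cite{Ku} and \cite[Section 7.3]{BY}. For the passage between the two kinds of Green functions in its proof, compare \cite{ES}.

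\begin{proposition}\label{prop:arch}
Let $\calQ=\sum\phi_mq^{-m}$ be a principal part on $S(\hat V)\otimes\Sigma_C$ that avoids $P$ and annihilates all $\tilde G$-equivariant maps to $M_{\kappa'}^0$. Let $R$ be the $C$-balanced function with divisor $Z(\calQ)$, and let $\av_j(R)$ be the mean of $\log|R|$ over $X_{V,j}$.
\begin{enumerate}
\item[(i)] We have
\[
\av_j(R)=\frac1{c_V}\sum_{m\gg0}\int(\calE_V^{(j)}\otimes\theta_P)_m(\phi_m)\,d\gamma_m.
\]
For $n\geq2$ this is also the mean over each connected component of $X_{V,j}$.
\item[(ii)] If $\calQ$ annihilates all $\tilde K$-equivariant maps to $M^0_{\kappa'}$, then
\[
\sum_j\av_j(R)=-c_V^{-1}\{\calQ,\calE_V^{(0)}\otimes\theta_P\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For $\phi\in S(\hat V)\otimes\Sigma_C$ we have $\omega(g)\phi(0)=0$ for all $g$. As $V\oplus P$ is anisotropic, all theta functions attached to $\phi$ decrease rapidly. Likewise $\theta_P(\Sigma_C)$ is cuspidal.

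On $X_{V\oplus P,j}$ consider Kudla's Green function for $Z(m,\phi)$,
\[
\mathrm{Gr}_m(\phi,v)=\sum_{Q(y)=m}\phi(h^{-1}y)\,\Gamma(0,4\pi v_j|Q(y_z)|).
\]
Its curvature is the $m$-th coefficient of the Kudla--Millson theta form \cite[Section 4]{Ku}. Moreover, $-v_j^2\partial_{v_j}\mathrm{Gr}_m$ is the $m$-th coefficient of the Siegel theta function. This is $O(v_j^{1-\kappa'/2})$ as $v_j\to0$, uniformly in $(z,h)$. Since $\kappa'>2$, the integral $\Phi_m(\phi)=\int\mathrm{Gr}_m(\phi,v)\,d\gamma_m$ converges, and it differs from $\mathrm{Gr}_m(\phi,1)$ by a continuous function. Its curvature current is the $m$-th coefficient of the holomorphic projection of the Kudla--Millson form. So $\sum\Phi_m(\phi_m)$ has curvature zero. It also has $C$-average zero, and therefore equals $-\log|R|^2$.

By \eqref{eq:SW}, the mean of $\mathrm{Gr}_m(\phi_m,v)$ over $X_{V,j}$ has the same derivative in $v_j$ as
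\[
-2c_V^{-1}(\calE_V^{(j)}\otimes\theta_P)_m(\phi_m).
\]
Both tend to $0$ as $v_j\to\infty$, because $\calQ$ avoids $P$. So they are equal, which proves (i). In (ii), $\calQ$ annihilates the holomorphic projection of $\calE_V\otimes\theta_P$. By (i), this is the assertion.
\end{proof}

\section{Local heights on Shimura curves}\label{sect:4}

Let $N=(k,\xi\norm_{k/F})$ be a plane of signature \eqref{eq:sig}, with an orientation $z$. Fix a rational prime $p$. Choose $a\gg0$ such that $-\xi/a$ is a local norm from $k$ at all primes above $p$, and put $P=(k,a\norm_{k/F})$. Then
\[
P\oplus N=(B,a\Nrd),\qquad B=k\oplus k\mathbf j,\quad\mathbf j^2=-\xi/a.
\]
The quaternion algebra $B$ is split at $\sigma_1$ and above $p$. We have $\Spin(B)=B^1\times B^1$. The component of $\D$ through $z$ is $\H\times\H$, with $z=(z_0,z_0)$ and $\D_y=\{(yz_2,z_2)\}$.

Let $\fq\nmid p$ be a prime at which $B$ splits. Let $C$ be a compact open subgroup of $\Spin(P_\fq)=\{(t,t^{-1});\;t\in k_\fq^1\}$, and let $C'$ consist of the corresponding elements $(1,t^{-2})$. The two groups commute and act in the same way on $P_\fq$. So the elements of
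\[
S_C=\Sigma_C\otimes S(\hat N)^{C'}
\]
have average zero under both.

\subsection{Green functions and uniformization}\label{sect:unif}

Let $w\mid\fp\mid p$. For $U=U_\fp U^\fp\subset\hat B^\times$, view the Shimura curve $Y_U=B^\times\backslash\H^\pm\times\hat B^\times/U$ as a Berkovich curve over the completion of $\bar\Q$ at $w$. Write $[y]=[z_0,y]$ and $U^1=U\cap\hat B^1$. We take $U_\fp$ to be a principal congruence subgroup of a fixed $\GL_2(\OO_\fp)\supset\OO_{k,\fp}^\times$, and $U^\fp$ sufficiently small. By Chevalley's theorem on units we can arrange that $U$ contains no root of unity $\neq1$ of $k$, and that
\begin{equation}\label{eq:units}
F^\times\cap\Nrd U=(F^\times\cap U)^2.
\end{equation}

The curve of level $\GL_2(\OO_\fp)U^\fp$ has good reduction, compatibly with Hecke operators away from $\fp$ \cite{Ca}. Let $\Xi\subset Y_U$ be the finite set of points above the Gauss points of its components. For a classical point $x'$, let $g(\cdot,x')$ be the Green function that vanishes on $\Xi$, is harmonic outside $\Xi\cup\{x'\}$, and near $x'$ equals $\ord_w$ of a local parameter plus a constant \cite[Chapter 3]{Th}. It is locally constant on classical points $\neq x'$. It is supported on the component of $Y_U\smallsetminus\Xi$ containing $x'$, and depends only on this analytic space. If $\ord_wr$ vanishes on $\Xi$, the maximum principle gives
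\begin{equation}\label{eq:jensen}
\ord_wr(x)=g(x,\dv r).
\end{equation}

We recall the description of the components through CM points; see \cite{Ca}, \cite[Section 5]{Zh} and \cite[Sections 8.2, 8.4]{YZZ2}.

\emph{The split case.} One of the two isotropic lines $\fn_w\subset N_\fp$ has the following property. The point $[y]$ lies in the component of $[1]$ if and only if $y\in k^\times(1+\fn_w)U$. Put $\fn_U=\{v\in\fn_w;\;1+v\in U_\fp\}$. Serre--Tate theory identifies the component with the open disc of a Lubin--Tate group for $F_\fp$. Its torsion points are the $[1+v]$ with $v\in\fn_w/\fn_U$. So if $v$ has order $\fp^s\neq1$,
\begin{equation}\label{eq:ordinary}
g([1],[1+v])=\frac{1}{\norm\fp^{\,s-1}(\norm\fp-1)}=\int_{v+\fn_U}d^\times y.
\end{equation}

\emph{The non-split case.} Let $B'$ be the definite algebra obtained from $B$ by changing the invariants at $\sigma_1$ and $\fp$. The supersingular locus is
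\[
B'^\times\backslash\calM_{U_\fp}\times\hat B^{\fp\times}/U^\fp,
\]
where $\calM$ is the Lubin--Tate tower, with $B'^\times_\fp$ acting on the left and $B_\fp^\times$ on the right. There are an embedding $k\subset B'$, a $k$-linear algebra isomorphism $\hat B'^\fp\cong\hat B^\fp$, and a point $\zeta$ of the tower such that
\[
[y]=[\zeta y_\fp,y^\fp],\qquad t\zeta=\zeta t\quad(t\in k_\fp^\times).
\]
We have $(B',a\Nrd)=P\oplus N^{(\fp)}$, and we let $\iota_w$ be the restriction of the isomorphism to the second summand.

Since $U^\fp$ is small, an element of $B'^\times\cap U^\fp$ of unit norm at $\fp$ lies in $F^\times\cap U$. So the components of $\calM_{U_\fp}$ map isomorphically to components of $Y_U\smallsetminus\Xi$. Hence $g$ is defined on $\calM_{U_\fp}$, it is $B_\fp'^\times$-invariant, and
\begin{equation}\label{eq:ss}
g([1],[y])=\sum_{b\in(B'^\times\cap y^\fp U^\fp)/(F^\times\cap U)}g(b\zeta,\zeta y_\fp).
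\end{equation}
By \cite{St}, a term can be non-zero only if $\Nrd b\in\Nrd(y_\fp U_\fp)$.

\subsection{The local formula}

\begin{proposition}\label{prop:local}
Let $\calP=\sum\varphi_mq^{-m}$ be any principal part on $S_C$ that avoids $P$. Let $r$ be a $C'$-balanced function over $\bar\Q$ on the connected Shimura curve of $B^1$, whose divisor on $\H$ is $\sum_{Q(y)\gg0}\varphi_{Q(y)}(y)\,(y^{-1}z_0)$.
\begin{enumerate}
\item[(i)] If $\fp$ is split, then $\ord_wr(z_0)=\{\calP,\theta_P\otimes\calG_{N,w}\}$.
\item[(ii)] Let $\fp$ be non-split, and let $S_\fp$ be a finite-dimensional space of Schwartz functions supported in $B_\fp^\times$. There is a linear map $e:S_\fp\to S(B'_\fp)$, independent of $C$ and $\calP$, such that
\[
\ord_wr(z_0)=\{\calP,\theta_P\otimes\calG_{N,w}\}+\{\calP,\theta_{B'}\circ e\}
\]
whenever all $\varphi_m$ lie in $S_\fp\otimes S(\hat B^\fp)$. The functions $e(\varphi)$ are $\SO(N_\fp^{(\fp)})$-invariant.
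\end{enumerate}
\end{proposition}

\begin{proof}
The series in the statement have no constant term on $S_C$. Choose $U$, normalized by $C'$, such that all $\varphi_m$ are right $U$-invariant. In (ii) we choose $U_\fp$ in terms of $S_\fp$ alone. Then $r$ is a function on the component $Y_U^0$ through $[1]$. By strong approximation,
\[
\dv r=\sum_{m\gg0}\ \sum_{y\in\hat B/U^1,\ Q(y)=m}\varphi_m(y)[y].
\]
By \eqref{eq:units}, a term with $[y]=[1]$ comes from a vector of $P$, so its coefficient is zero.

The set $\Xi\cap Y_U^0$ has at most $[\GL_2(\OO_\fp):U_\fp]$ elements. Its limit over $U^\fp$ is a finite set on which $B^1_\fq=\SL_2(F_\fq)$ acts. This group has no proper subgroup of finite index, so $C'$ fixes each point. As $r$ is balanced, $\ord_wr$ vanishes on $\Xi\cap Y_U^0$, and \eqref{eq:jensen} applies.

(i) By \eqref{eq:units}, the contributing cosets are uniquely of the form $u(1+v)U^1$, with $u\in P$, $Q(u)=m$ and $v\in\fn_w/\fn_U$. Since $u\fn_w=\fn_w$, \eqref{eq:ordinary} gives
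\[
\ord_wr(z_0)=\sum_{u\in P}\int_{\fn_w}\varphi_{Q(u)}(u+y)\,d^\times y.
\]

(ii) By \eqref{eq:units}, a contributing class in \eqref{eq:ss} has exactly one representative with $Q(b)=m$. Hence $\ord_wr(z_0)$ is the pairing of $\calP$ with
\[
\varphi\mapsto\sum_{b\in B'^\times}\varphi^\fp(b)\,\mu(b,\varphi_\fp)\,q^{Q(b)},\qquad
\mu(b,\varphi_\fp)=\sum_{y\in B_\fp^\times/U_\fp}\varphi_\fp(y)\,g(b\zeta,\zeta y).
\]
The last sum is finite. It vanishes for $b$ outside a compact subset of $B_\fp'^\times$.

Write $b=u+y'$ with $u\in P_\fp$ and $y'\in N_\fp^{(\fp)}$. The period map $\calM_{U_\fp}\to\mathbb P^1$ is \'etale and $B'^\times_\fp$-equivariant, with fibers $B_\fp^\times/U_\fp$ \cite{HG}. It sends $\zeta$ to a fixed point of $k_\fp^\times$. Thus $b\zeta=\zeta y$ if and only if $y'=0$ and $y\in uU_\fp$. In a coordinate with the two fixed points at $0$ and $\infty$, the valuation of $b\cdot0$ is $\frac12\ord_\fp(Q(y')/Q(u))$ plus a constant. So
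\[
\mu(u+y',\varphi)-\tfrac12\varphi(u)\ord_\fp Q(y')
\]
extends to a locally constant function on $B'_\fp$. By Lemma \ref{lem:nu}(i),
\[
e(\varphi)(u+y')=\mu(u+y',\varphi)-\nu\big(Q(y'),\varphi(u+\cdot)\big)
\]
extends to a Schwartz function. This identity also holds at $y'=0$ if $\varphi(u)=0$, which is the only case that occurs for $\calP$. The formula follows.

Let $t\in k_\fp^\times$. By the reciprocity law, an element of the decomposition group of $w$ sends every $[y]$ to $[ty]$. Hence $g([t],[ty])=g([1],[y])$. Take $y^\fp=b\in B'^\times$ with $\Nrd b\in\Nrd(y_\fp U_\fp)$. Only the class of $b$ contributes to either side, and $\zeta t=t\zeta$ gives
\[
g(t^{-1}bt\zeta,\zeta y_\fp)=g(b\zeta,\zeta y_\fp).
\]
By density, $\mu(\cdot,\varphi)$ is invariant under conjugation by $k_\fp^\times$, that is, under $\SO(N_\fp^{(\fp)})$. So is $e(\varphi)$.
\end{proof}

\subsection{Equivariance of the error term}

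\begin{proposition}\label{prop:equi}
If $S_\fp$ is stable under $\tilde K_\fp$ and spanned by rational valued functions, then $e$ is $\tilde K_\fp$-equivariant.
\end{proposition}

\begin{proof}
Suppose that $\epsilon=e(\omega(\gamma)\varphi_\fp)-\omega(\gamma)e(\varphi_\fp)\neq0$ for some $\gamma\in\tilde K_\fp$. Choose $b=u+y\in B'$ with $u,y\neq0$ and $\epsilon(b)\neq0$. Put
\[
\varphi^\fp=(\phi-c\phi)\otimes\phi'.
\]
Here $\phi'$ is the characteristic function of a small product neighborhood of $\iota_wy$ in $\hat N^\fp$. The group $C$ is then taken so small that $C'$ fixes $\phi'$, and $\phi-c\phi$ isolates $u$ as in Remark~\ref{rem:isolate}. We arrange that $\phi'_\fr(0)=0$ at two inert primes $\fr\nmid p$. We also arrange that $\varphi_\fl$ is supported in $B_\fl^\times$ for the other primes $\fl\mid p$.

For each non-split $\fl\mid p$ choose a place above it, taking $w$ for $\fp$. Let $B'(\fl)$ and $e_\fl$ be the data of Proposition \ref{prop:local}. Define $\Theta_\fl:S_\fp\to M_2$ by
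\[
\Theta_\fl(\varphi_\fp)=\av_h(\theta_{B'(\fl)}\circ e_\fl)(\varphi_\fp\otimes h\varphi^\fp).
\]
Here $h$ runs through representatives of $\SO(N)(F)\backslash\SO(\hat N)$ modulo a small open subgroup. We take them trivial at $p$, and we include $h=1$. For $\fl\neq\fp$ the map $\Theta_\fl$ is clearly $\tilde K_\fp$-equivariant.

Let $P_2$ be a totally positive definite plane. Let $\calQ$ be a rational principal part with coefficients in $S_\fp\otimes\varphi^\fp\otimes S(\hat P_2)$ that annihilates all $\tilde K$-equivariant maps $S(\hat B\oplus\hat P_2)\to M_3$. Let $R$ be its $C$-balanced function. Let $\rho\in k^\times\otimes\Q$ be the geometric mean of the values $R(z,h)$. Proposition \ref{prop:arch}(ii) and Lemma \ref{lem:nu}(ii) give
\[
\tfrac12\log|\norm_{k/\Q}\rho|=\sum_{\fl\text{ non-split}}\log\norm\fl\cdot\av_h\{h\calQ,\theta_{P\oplus P_2}\otimes\calG_{N,\fl}\}.
\]
Both sides are rational combinations of logarithms of primes. We compare the coefficients of $\log p$. On the left we apply Proposition \ref{prop:local} to the restrictions of the functions $R(\cdot,h)$ to $\{z_0\}\times\H$. Split primes contribute nothing, since $\phi'_\fr(0)=0$. We obtain
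\[
\{\calQ,\Theta\otimes\theta_{P_2}\}=0,\qquad\Theta=\sum_{\fl\mid p\text{ non-split}}\log\norm\fl\cdot\Theta_\fl.
\]
By (a) and (c), $\Theta\otimes\theta_{P_2}$ is the restriction of a $\tilde K$-equivariant map. So $\Theta$ is $\tilde K_\fp$-equivariant, and hence so is $\Theta_\fp$. This means that $\av_h\theta_{B'}(\epsilon\otimes h\varphi^\fp)=0$.

But $\epsilon$ is $\SO(N^{(\fp)}_\fp)$-invariant. By the choice of $\phi$, the coefficient of $q^{Q(b)}$ in this series is
\[
\epsilon(b)\cdot\av_h\sum_{y'\in N^{(\fp)},\ Q(y')=Q(y)}\phi'(h^{-1}\iota_wy').
\]
This is not zero, a contradiction.
\end{proof}

The next lemma provides spaces $S_\fp$ that satisfy all our conditions.

\begin{lemma}\label{lem:deg}
Let $\fp$ be non-split, and let $\Lambda\subset N_\fp$ be an even lattice. There is a non-zero, finite-dimensional, rational and $\tilde K_\fp$-stable $\Sigma_\fp\subset S(P_\fp)$ such that $\Sigma_\fp\otimes S_\Lambda$ consists of functions supported in $B_\fp^\times$.
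\end{lemma}

\begin{proof}
Since $P_\fp$ is anisotropic, there is a lattice $\Lambda_0\subset P_\fp$ outside which $|Q|$ exceeds its maximum on $\Lambda'$. Put $\Lambda_r=\fp^r\Lambda_0$ with $r$ large. Let $\Sigma_\fp$ consist of those elements of $S_{\Lambda_r}$ whose $\tilde K_\fp$-translates all vanish on $\Lambda_0$. It is rational by (c).

It is the orthogonal complement of the $\tilde K_\fp$-span of the functions on $\Lambda_0/\Lambda_r$. These functions form a space of dimension $\norm\fp^{2r}$, which is stable under the upper triangular subgroup. Taking Fourier transforms shows that it is also stable under lower unipotent matrices with entry in $\fp^{r+r_0}$, for a fixed $r_0$. So the span has dimension $O(\norm\fp^{3r})$. On the other hand, $\dim S_{\Lambda_r}$ is a constant times $\norm\fp^{4r}$.
\end{proof}

\section{CM values}\label{sect:5}

Let $n\geq1$ and let $z\in\D$ be a CM point, that is, a special point. Let $W$ be the space of vectors of $V$ orthogonal to $z$. By \cite{Za}, its complement has the form $N=(k,\tr_{F'/F}(\xi y\bar y))$. Here $k\supset F$ is a CM field with maximal totally real subfield $F'$, and $\xi\in F'$ is negative at exactly one real place. We use this place to embed $F'$ in $\R$. Section \ref{sect:4}, applied over $F'$, defines the $\{\fp\}$-series $\calG_{N,w}$ of the introduction. It involves one choice of $a$ for each $N$ and $p$.

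\begin{proposition}\label{prop:c}
Let $\calP$ be $\{\fp\}$-holomorphic and avoid $0$. Let $R$ be a function with divisor $Z(\calP)$, and let $w\mid\fp$. For CM points $(z,h)$ such that $h\calP$ avoids $W$, the number
\[
c_w(R,\calP)=\ord_wR(z,h)-\{h\calP,\theta_W\otimes\calG_{N,w}\}
\]
depends only on the connected component of $(z,h)$, and not on the choices in Section \ref{sect:4}.
\end{proposition}

\begin{proof}
It suffices to compare two points $(z_1,1)$ and $(z_2,1)$ with $z_1,z_2$ in the same component of $\D$, each with its own choices. The points may coincide. Put $T=\{\fp\}$.

For $i=1,2$ let $P_i$ and $B_i$ be the spaces of Section \ref{sect:4} over $F_i'$. Choose $C_i$ so small that $C'_i$, acting through $N_i$, lies in a group $K'$ fixing $\calP$. Let $S=S_{L_\fp}\otimes S(\hat V^\fp)^{K'}$ be a standard space containing the coefficients of $\calP$. Let $\fp_i$ be the prime of $F_i'$ below $w$. In the variable from $N_{i,\fp_i}$, the elements of $S$ lie in $S_{\Lambda_i}$ for a fixed even lattice $\Lambda_i$. If $\fp_i$ is split, put $\Sigma_i=\Sigma_{C_i}$. Otherwise let $\Sigma_i\subset\Sigma_{C_i}$ consist of the functions whose component at $\fp_i$ lies in the space given by Lemma \ref{lem:deg}. By Remark \ref{rem:isolate}, the theta series of $P_i$ over $F$ is non-zero on $\Sigma_i$.

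Apply Lemma \ref{lem:emb}(ii) with $P=P_1\oplus P_2$, $\Sigma=\Sigma_1\otimes\Sigma_2$ and $W=W_1\cup W_2$. We get an admissible $\calQ$. Let $R'$ be the $C_1$-balanced function with divisor $Z(\calQ)$. It is then balanced for $C_2$, $C_1'$ and $C_2'$. Its restriction to $X_V$ differs from $R$ by a locally constant factor.

Restrict $R'$ to the curve $\{z_0\}\times\H$ of $B_1$. The restriction takes algebraic values at CM points, so it is defined over $\bar\Q$. Its divisor is as in Proposition \ref{prop:local}. The principal part over $F_1'$ is obtained from $\langle\calQ,\theta_{W_1\oplus P_2}\rangle$ by using the coefficient of index $\tr_{F_1'/F}t$ as the coefficient of index $t$. Only finitely many $t$ matter.

By Proposition \ref{prop:equi}, the series $\theta_{B_1'}\circ e$ is a modular $\{\fp_1\}$-series over $F'_1$. Restricted to $F$ and multiplied by $\theta_{W_1\oplus P_2}$, it gives a modular $T$-series on $S\otimes\Sigma$. So $\calQ$ annihilates the error term, and
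\[
\ord_wR'(z_1,1)=\{\calQ,\theta_{W_1\oplus P}\otimes\calG_{N_1,w}\}=\{\calP,\theta_{W_1}\otimes\calG_{N_1,w}\}.
\]
The same holds for $z_2$.
\end{proof}

The CM points in the proposition are dense. So $c_w(R,\calP)$ is a locally constant function on $X_{V,1}$. It is linear in $(R,\calP)$ and depends only on the $\{\fp\}$-equivalence class of $\calP$. It is compatible with $H(\hat F)$ and with restriction from $X_{V\oplus P}$. In particular it is unchanged when $(R,\calP)$ is translated by $\Spin(\hat V)$.

\begin{corollary}\label{cor:normal}
Let $\calP$ be rational, $T$-holomorphic and avoid $0$. Let $P$ be a plane and $C$ as in Remark \ref{rem:isolate}. Choose a rational admissible $\calQ$ as in Lemma \ref{lem:emb}(ii), with $\Sigma=\Sigma_C$ and $W=0$. Let $\Psi_T$ be the restriction to $X_V$ of its balanced function. Then $\dv\Psi_T=Z(\calP)$, and $c_w(\Psi_T,\calP)=0$ for all $w$ above $T$.
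\end{corollary}

\begin{proof}
Average over $C$ on $X_{V\oplus P}$, and then restrict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:const}, $\calP$ is $T$-holomorphic for all $T$. Let $R\in F(X_K)^\times\otimes\Q$ have divisor $Z(\calP)$. For $w\mid\fp$ we have $c_w(R,\calP)=\ord_w(R/\Psi_{\{\fp\}})$. Since $R/\Psi_{\{\fp\}}$ is locally constant and defined over $F$, these numbers depend only on a prime of $H^0(X_K,\OO)$, which is a product of number fields.

They vanish for almost all $\fp$. To see this, fix a CM point on each component. Only finitely many indices $t$ of $\calG_{N,w}$ meet $\calP$. Each $t\neq0$ is represented by at most one $N^{(\fp)}$. The term $t=0$ vanishes at every prime where the lattice splits into unimodular lattices in $W$ and $N$.

Since class numbers are finite, the $c_w(R,\calP)$ are the valuations of an element of $H^0(X_K,\OO)^\times\otimes\Q$. Dividing $R$ by it gives $\Psi$.
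\end{proof}

\section{The normalizing constant}\label{sect:6}

Let $n\geq2$ be even. Let $\calP$ be rational, $T$-holomorphic and avoid $0$. We call a function $\Psi$ with rational exponents and divisor $Z(\calP)$ \emph{$T$-normalized} if it has two properties. First, $c_w(\Psi,\calP)=0$ for $w$ above $T$. Second, for each $j$ the mean of $\log|\Psi|$ has the same value $\av_j(\Psi)$ on all components of $X_{V,j}$. By Proposition \ref{prop:arch}(i), the function $\Psi_T$ is $T$-normalized.

Let $A_T$ be the quotient of $\R^d$ by the $\Q$-span of the vectors $(\log|\sigma_j\gamma|)_j$, where $\gamma\in F^\times$ is a unit at $T$. Two $T$-normalized functions differ by a locally constant function that is a unit at $T$. Taking its norm to $F$, we see that
\[
\mathrm m_T(\calP)=(\av_j(\Psi))_j\in A_T
\]
is well defined. It is linear in $\calP$.

\begin{lemma}\label{lem:hecke}
Let $S^0\subset S$ be smooth $\tilde G_T$-modules such that $S/S^0$ embeds in $S_{L_T}\otimes I^T$. Every equivariant map $g:S^0\to M^0_\kappa$ extends uniquely to an equivariant map $S\to M_\kappa^0$.
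\end{lemma}

\begin{proof}
Fix a compact open subgroup $U\subset\tilde G_T$, and a prime outside $T$ at which $U$ is maximal and $\chi_V$ is unramified. Since $n/2\geq1$, the spherical constituent of $I$ there is trivial or non-unitary. So it does not occur in cusp forms. Hence some spherical Hecke operator $t$ at this prime kills $(S/S^0)^U$ and is the identity on $(M_\kappa^0)^U$. It is central in the Hecke algebra of $U$. Therefore $\varphi\mapsto g(t\varphi)$ is the unique extension to $S^U$ as a map of Hecke modules. By uniqueness, these extensions are compatible as $U$ shrinks.
\end{proof}

\begin{proposition}\label{prop:shape}
Let $S=S_{L_T}\otimes S(\hat V^T)$, and let $\ell:A_T\to\Q$ be linear. For $m\gg0$ there are linear forms $a_m$ on $S_{L_T}$ such that
\[
\ell(\mathrm m_T(\calP))=\sum_{m\gg0}(a_m\otimes E_m^T)(\varphi_m)
\]
for all $\calP$ on $S$ as above. Moreover, $a_{m/b}=a_m$ for all $b\gg0$ in a fixed $T$-adic neighborhood of $1$.
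\end{proposition}

\begin{proof}
Extend $\ell\circ\mathrm m_T$ linearly to a $T$-series $f$ on $S$. We may change $f$ by modular $T$-series.

\emph{Step 1: the constant term.} Let $b\gg0$ be a unit at $T$. The principal part
\[
\varphi q^{-m}-\varphi(b\,\cdot)q^{-m/b^2}
\]
is $T$-holomorphic and has divisor zero. By \eqref{eq:G} and \eqref{eq:nu} it annihilates $\theta_W\otimes\calG_{N,w}$ for $w$ above $T$. So the function $1$ is $T$-normalized for it, and
\begin{equation}\label{eq:square}
f_m(\varphi)=f_{m/b^2}(\varphi(b\,\cdot)).
\end{equation}
For $m=0$ this says that $f_0$ is invariant under scaling by $\OO_T^\times$. Hence $g\mapsto f_0(\omega(g)\varphi)$ on $\tilde G_T$ defines a section of $I$. Subtracting its Eisenstein series, we may assume that $f_0=0$.

\emph{Step 2: invariance.} Let $S^0=S_{L_T}\otimes\ker(\lambda:S(\hat V^T)\to I^T)$. If $\calQ$ is rational and admissible on $S^0\otimes\Sigma_C$, the means in Proposition \ref{prop:arch}(i) vanish. So $\{\calQ,f\otimes\theta_P\}=0$. By (c), Lemma \ref{lem:emb}(i) and (b), the restriction of $f$ to $S^0$ is modular and cuspidal. Subtracting the extension given by Lemma \ref{lem:hecke}, we may assume that $f$ vanishes on $S^0$. Then $f$ is invariant under $H(\hat F^T)$. This group is transitive on each quadric, so $f_m=a_m\otimes E_m^T$.

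\emph{Step 3: scaling.} Let $b\gg0$ be so close to $1$ at $T$ that it is a local square and acts trivially on $L_T'/L_T$ and its quadratic form. Put $V^b=(V,bQ)$. This space has the same Shimura variety as $V$. Its special divisors, its modular $T$-series, and its series \eqref{eq:G} for $w$ above $T$ arise from those of $V$ by replacing $q^m$ with $q^{bm}$. So $f^b=\sum f_mq^{bm}$ represents $\ell\circ\mathrm m_T$ for $V^b$.

As $n$ is even, $V$ and $V^b$ have the same principal series $I$. They also have the same image in $I^T$. Indeed, $I_\fl$ is irreducible unless $n=2$ and $\chi_{V,\fl}=1$, and in that case $V_\fl\cong V^b_\fl$. Put
\[
S^1=S_{L_T}\otimes\{(\varphi,\varphi')\in S(\hat V^T)\oplus S(\hat V^{b,T});\;\lambda(\varphi)=\lambda(\varphi')\}.
\]
The hyperplane $\varphi(0)=0$ in $S^1$ is not $\tilde G_T$-stable, so it generates $S^1$. A rational admissible principal part on $S^1\otimes\Sigma_C$ gives one balanced function for $V$ and one for $V^b$. They have the same means, since the formula of Proposition \ref{prop:arch}(i) only involves the section.

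By Lemma \ref{lem:emb}(i), the series $f(\varphi)-f^b(\varphi')$ on $S^1$ is therefore modular up to a multiple of $\varphi(0)$. It has no constant term, so it equals $c(b)E^+$ plus a cuspidal series. The latter factors through $S_{L_T}\otimes I^T$, so it vanishes by Lemma \ref{lem:hecke}. The two Eisenstein series agree, which gives $E^T_{m/b}(\varphi')=E_m^T(\varphi)$. Hence
\[
a_m-a_{m/b}=c(b)\prod_{\fp\in T}\alpha_\fp(m,\cdot).
\]
The right hand side is unchanged if $m$ is replaced by $m/b$. So $a_m-a_{m/b^2}=2(a_m-a_{m/b})$. The left hand side of this identity is zero by \eqref{eq:square}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
For $T=\emptyset$ the numbers $a_m$ do not depend on $m$. So $\ell(\mathrm m_\emptyset(\calP))$ is a multiple of $\{\calP,E^+\}=0$, for every $\ell$. Therefore each $T$-normalized $\Psi$, for any $T$, determines a unique $\gamma(\Psi)\in F^\times\otimes\Q$ with
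\[
\av_j(\Psi)=\log|\sigma_j\gamma(\Psi)|\qquad\text{for all $j$.}
\]
We claim that for $\fp\in T$,
\begin{equation}\label{eq:gamma}
\ord_\fp\gamma(\Psi)=-\{\calP,\beta_\fp\}.
\end{equation}
The left hand side has the form $\ell(\mathrm m_{\{\fp\}}(\calP))$. By Proposition \ref{prop:shape},
\[
\ord_\fp\gamma(\Psi)+\{\calP,\beta_\fp\}=\{\calP,\epsilon^\fp\},\qquad
\epsilon^\fp=\sum_{m\gg0}\big(e^\fp_m\otimes E_m^{\{\fp\}}\big)q^m,
\]
where the linear form $e_m^\fp$ on $S_{L_\fp}$ is $\fp$-adically locally constant in $m$.

Let $T_p$ be the set of all primes above $p$. Let $\calP_1$ be any rational $T_p$-holomorphic principal part on $S_{L_{T_p}}\otimes S(\hat V^{T_p})$ avoiding $0$, and choose $\calQ$ for it as in Corollary \ref{cor:normal}. The group $\tilde G_{T_p}$ is generated by $\tilde K$ and its upper unipotent elements. So every $\tilde K$-equivariant $T_p$-series with cuspidal values is modular. By (a) and (c) we can then change $\calQ$ within its equivalence class so that Proposition \ref{prop:arch}(ii) applies. With \eqref{eq:beta} this gives
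\[
\log|\norm_{F/\Q}\gamma(\Psi_{T_p})|=-\sum_\fl\{\calQ,\beta_\fl\otimes\theta_P\}\log\norm\fl.
\]
Comparing coefficients of $\log p$ shows that every $\calP_1$ annihilates $\sum_{\fp\mid p}\epsilon^\fp\log\norm\fp$. By (a), (b) and Lemma \ref{lem:hecke}, this series equals $cE^+$ for a constant $c$. That is,
\[
\sum_{\fp\mid p}\log\norm\fp\cdot e_m^\fp(\varphi_\fp)\prod_{\fl\mid p,\ \fl\neq\fp}\alpha_\fl(m,\varphi_\fl)=c\prod_{\fl\mid p}\alpha_\fl(m,\varphi_\fl).
\]
Fix $\fp$. For each other $\fl$, fix $\varphi_\fl$ and a small $\fl$-adic neighborhood for $m$ on which $\alpha_\fl\neq0$. By weak approximation $m$ is still arbitrary at $\fp$. So $e_m^\fp$ is a constant multiple of $\alpha_\fp(m,\cdot)$, and $\epsilon^\fp$ is a multiple of $E^+$. This proves \eqref{eq:gamma}.

Now let $\calP$ be as in the theorem, and put $R_T=\Psi_T/\gamma(\Psi_T)$. Then $\log|R_T|$ has mean zero on all components at all real places, and $c_w(R_T,\calP)=\{\calP,\beta_\fp\}$ for $w\mid\fp\in T$. The function $R_\emptyset$ satisfies this identity for almost all $\fp$, since both sides vanish.

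For each remaining $\fp$, the locally constant function $\delta=R_{\{\fp\}}/R_\emptyset$ has absolute value $1$ at all archimedean places. On each component over $F$, a power of $\delta$ is thus $1$ or generates a CM field over $F$. Let $\eta$ generate the part of the divisor of $\delta$ above $\fp$ in this field, allowing rational exponents. Multiplying $R_\emptyset$ by $(\eta/\bar\eta)^{1/2}$ corrects the valuations above $\fp$ and changes no other absolute value. Finally we average over $K$, and obtain $R$.

The lift $\tilde\Phi^{(j)}$ differs from $-\log|\sigma_jR|^2$ by a locally constant function \cite[Section 7.3]{BY}. Its kernel is the Siegel theta function minus its mean, so by the remark after \eqref{eq:SW} it has mean zero on each component. Hence the two functions are equal. Uniqueness follows from Kronecker's theorem on roots of unity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
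In \cite{BY} the products are normalized by
\[
-4\log|\Psi^{(j)}|=\tilde\Phi^{(j)}+2\{\calP,\calE_V^{(0)}\}.
\]
By \eqref{eq:beta} and Theorem \ref{thm:B}, this means $|\Psi^{(j)}|^2=|\sigma_jR|\prod_\fp\norm\fp^{-\{\calP,\beta_\fp\}}$. It remains to clear the denominators of the exponents.
\end{proof}

\section{An example}\label{sect:7}

Let $F=\Q(\alpha)$ with $\alpha=\zeta_7+\zeta_7^{-1}$, and let $X$ be the Shimura curve of $G_{2,3,7}$. We use the following facts from \cite[Section 8]{BY}. The curve is geometrically connected, of orbifold Euler characteristic $-1/42$, and all principal parts for its lattice are weakly holomorphic. For each of the fields
\[
k=F(\sqrt{4\alpha-7}),\qquad k'=\Q(\zeta_7),
\]
there is exactly one point with complex multiplication by the maximal order, and it supports a special divisor. Call these points $x$ and $x'$, and choose $\calP$ with $Z(\calP)=x-x'$. The extension $k/F$ is ramified at exactly one of the three primes above $251$. So if $\tau_j:k\to\C$ extends $\sigma_j$, the fields $\tau_jk$ are distinct.

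We write $\sim$ for equality up to a factor in $\bar\Q^\times$, and $p_k$ for Shimura's bilinear period symbol, which we may take real. We need two results.
\begin{enumerate}
\item[(1)] Let $u$ be a function over $\bar\Q$ on a Shimura curve uniformized at $\sigma_j$. If $z$ is a CM point for $k$ at which $u$ is finite and unramified, then $u'(z)\sim\pi\,p_k(\tau_j,\tau_j)^2$ \cite[Section 7]{Sh2}.
\item[(2)] Let $M\subset\C$ be a Galois CM field with distinct CM types $\Phi,\Phi'$ containing the identity. Then $p_M(1,\Phi)/p_M(1,\Phi')$ is transcendental. Indeed, up to a factor $\pi$ these are periods of holomorphic eigendifferentials on simple CM abelian varieties. Either the varieties are not isogenous or the eigendifferentials are distinct. Such periods are linearly independent over $\bar\Q$ \cite[Satz 2]{WW}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $\tilde\Phi^{(j)}$ has mean zero, $\log C_j$ is the mean of $\log|\sigma_jR|$. Pass to a torsion-free congruence cover of $X\otimes_{\sigma_j}\C$, of degree $D$. Choose $u$ as in (1) for all points above $x$ and $x'$, and put $\|du\|=|u'(z)|\Im z$. Green's formula gives
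\[
\frac{D}{42}\log C_j=\log|\sigma_jR|(\dv du)-\log\|du\|(\dv\sigma_jR).
\]
The first term on the right is the logarithm of an algebraic number. By (1),
\[
C_j\sim\big(p_{k'}(\tau'_j,\tau'_j)/p_k(\tau_j,\tau_j)\big)^{84},
\]
where $\tau_j':k'\to\C$ extends $\sigma_j$. The numerator does not depend on $j$, since $k'$ is Galois over $\Q$.

Let $M$ be the Galois closure of $k$, and $H_j=\operatorname{Gal}(M/\tau_jk)$. Then $p_k(\tau_j,\tau_j)\sim p_M(1,H_j)$ by the functoriality of the period symbol. The $H_j$ are distinct subgroups of index $2$ in $\operatorname{Gal}(M/F)$, and none contains complex conjugation. Choose one element from each complex conjugate pair in $\operatorname{Gal}(M/\Q)\smallsetminus\operatorname{Gal}(M/F)$, and call the resulting set $\Phi_0$. Then $\Phi_j=H_j\cup\Phi_0$ are distinct CM types containing $1$, and
\[
C_i/C_j\sim\big(p_M(1,\Phi_j)/p_M(1,\Phi_i)\big)^{84}.
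\]
This is transcendental by (2).
\end{proof}

\end{document}
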